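\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\BCap}{\mathrm{BCap}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\SRW}{\mathbf s}
\newcommand{\BRW}{\mathbf b}
\newcommand{\Snake}{\mathcal S}
\newcommand{\pS}{\mathbf p}
\newcommand{\rS}{\mathbf r}
\newcommand{\qS}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ball}{\mathcal B}

\begin{document}
\title[Wiener's Test for CBRW]{A short proof of Wiener's Test for the critical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's version of Wiener's Test, which characterizes branching recurrence in terms of branching capacity. The only estimate we quote is the order of the random walk Green function, and the offspring distribution needs two finite moments instead of three.
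\end{abstract}
\maketitle

\section{Introduction}
Let $\Snake_x$ be a critical branching random walk in $\Z^d$, $d\geq5$, started from one particle at $x$. The branching capacity of a finite set $A$, introduced by Zhu \cite{Z1}, is given by
\begin{equation}\label{def}
\lim_{x\to\infty}\|x\|^{d-2}\,P(\Snake_x\text{ visits }A)=a_d\,\BCap(A),
\end{equation}
where the norm $\|\cdot\|$ and the constant $a_d>0$ depend only on the jump distribution. As in \cite{BDH}, we take \eqref{def} as the definition. (Remark \ref{escape} treats the original definition by escape probabilities.) It shows that $\BCap$ is monotone, subadditive and translation invariant.

For $K\subseteq\Z^d$, put $K_n=\{a\in K:2^n\leq|a|<2^{n+1}\}$. By the classical Wiener's Test, the series $\sum_n2^{-n(d-2)}\Capa(K_n)$ decides whether a random walk returns to $K$ infinitely often. In \cite{Z2}, Zhu found the counterpart for the infinite snake, which is one half of the branching random walk conditioned on survival (see Section 2). The set $K$ is \textbf{branching recurrent} if the infinite snake started from $0$ almost surely visits it infinitely many times, and \textbf{branching transient} if the number of visits is almost surely finite.

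\begin{theorem}\label{MT}
Let $d\geq5$. Suppose that the offspring distribution $\mu$ has mean one and finite positive variance, and that the jump distribution $\theta$ has mean zero and a finite support which generates the group $\Z^d$. Then a set $K\subseteq\Z^d$ is branching recurrent if
$$
\sum_{n=1}^\infty\frac{\BCap(K_n)}{2^{n(d-4)}}=\infty,
$$
and branching transient otherwise.
\end{theorem}

When $\mu$ has a finite third moment, this is Theorem 1.1 of \cite{Z2}. The proof there, which is the only one we know of, starts from the estimates of \cite{Z1} and has two long parts. Sections 4--6 of \cite{Z2} estimate the probability that the infinite snake visits a finite set, using convolution inequalities, restriction of paths to balls and two moments of the path length. Sections 7--9 bound the probability of visiting two sets, which is where the third moment is used, and conclude by the second moment method and a zero-one law.

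We replace each part by an argument of a few lines. Let $\pS_A(x)=P(\Snake_x\text{ visits }A)$. The infinite snake is a random walk, the backbone, with a finite bush attached at each step.
\begin{itemize}
\item The first $n$ bushes visit $A$ with probability at most $Cn\,\pS_A(x)$, for every $A$ and every starting point $x$, because $\pS_A$ is superharmonic for the backbone killed when a bush visits $A$. With $n$ of order $|x|^2$, this gives the bound needed for transience.
\item Given the backbone, the bushes are independent. About $4^n$ of them are attached at distance of order $2^n$ from the origin, and each of these visits $K$ with probability at least $c\,2^{-n(d-2)}\BCap(K_n)$. So recurrence follows from the Borel--Cantelli Lemma for independent events, with no estimate for two sets and no zero-one law.
\end{itemize}
Both arguments use the order of $\pS_A$ far from $A$, which is due to Zhu \cite[Theorem 1.3]{Z1} and is quoted without proof in \cite{Z2}. We prove it too, so that no estimate on branching random walks is assumed.

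Several of our tools come from earlier work. The killed random walk, the identities of Lemma \ref{basic} and the idea of comparing the killed and free Green functions are from \cite{Z1}; see \cite{BDH,Au} for refinements and extensions. Asselah, Schapira and Sousi \cite[Section 3]{ASS} condition on the backbone to separate scales in their study of the equilibrium measure, taking the visiting estimates of \cite{Z1,Z2} as input. Lemma \ref{KO} is a lattice form of the Keller--Osserman bound \cite{Ke,Os}, proved by the usual cutoff argument, and the use of \eqref{3G} in Lemma \ref{green-A} is standard for Schr\"odinger operators. The truncation at the end of Section 5 is the one behind Jeulin's lemma (see \cite{MY}). For the Brownian snake, a Wiener's Test was obtained earlier by Dhersin and Le Gall \cite{DL}.

Section 2 contains the definitions and the basic identities. We estimate the visiting probabilities of the finite and the infinite snake in Sections 3 and 4, and deduce Theorem \ref{MT} in Section 5.

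\section{Preliminaries.}
The hypotheses of Theorem \ref{MT} hold from now on. We write $\sigma^2$ for the variance of $\mu$ and $\ell\geq1$ for the length of the longest jump allowed by $\theta$. Lengths are Euclidean. We put $\langle x\rangle=\max(|x|,1)$ and $\Ball(R)=\{z\in\Z^d:|z|\leq R\}$, and $\rho(x,A)$ is the distance from $x$ to $A$. All constants depend only on $d,\mu,\theta$. The relation $f\preceq h$ means $f\leq Ch$ for such a constant, and $f\asymp h$ means $f\preceq h\preceq f$. A kernel $F$ acts on functions by $Ff(x)=\sum_yF(x,y)f(y)$.

\subsection{Finite and infinite snakes.}
We use the terminology of \cite{Z2}. In the \textbf{snake} $\Snake_x$, the initial particle is at $x$, each particle has a $\mu$-distributed number of children, and each child is displaced from its parent by a $\theta$-distributed jump, all independently. An \textbf{adjoint snake} differs only in that the number of children of the initial particle has law $\widetilde\mu(i)=\sum_{j>i}\mu(j)$, whose mean is $\sigma^2/2$. To construct the \textbf{infinite snake} $\Snake_x^\infty$, run a random walk $(S_x(k))_{k\geq0}$ from $x$ with jump distribution $\theta$, called the backbone. Given the backbone, start independent adjoint snakes, called the bushes, from $S_x(0),S_x(1),\dots$.

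A visit to $A\subseteq\Z^d$ is a particle located in $A$. The probabilities that a snake, an adjoint snake and an infinite snake started from $x$ visit $A$ are denoted by $\pS_A(x)$, $\rS_A(x)$ and $\qS_A(x)$.

\subsection{The Green function.}
Let $\Theta(x,y)=\theta(y-x)$ and $g=\sum_{k\geq0}\Theta^k$. Under our hypotheses the random walk is irreducible, and $g(0,x)\sim a_d\|x\|^{2-d}$ as $x\to\infty$ \cite[Theorem 2]{U}. Hence
\begin{equation}\label{green}
g(x,y)\asymp\langle x-y\rangle^{2-d}.
\end{equation}
One of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$, so
\begin{equation}\label{3G}
g(x,z)g(z,y)\preceq g(x,y)\big(g(x,z)+g(z,y)\big).
\end{equation}
Using \eqref{3G} when $|z-x|\leq2\langle x-y\rangle$, and $g(x,z)g(z,y)\preceq|z-x|^{4-2d}$ otherwise, we get, since $d\geq5$,
\begin{equation}\label{conv}
\sum_{k\geq0}(k+1)\Theta^k(x,y)=\sum_zg(x,z)g(z,y)\preceq\langle x-y\rangle^{4-d}.
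\end{equation}
By criticality, the mean number of visits to $y$ is $g(x,y)$ for $\Snake_x$, and at most $Cg(x,y)$ for an adjoint snake from $x$. Therefore
\begin{equation}\label{mean}
\E(\text{number of visits of }\Snake_x^\infty\text{ to }y)\preceq\sum_zg(x,z)g(z,y)<\infty.
\end{equation}

\subsection{Random walk with killing.}
Let $A$ be finite and nonempty. The random walk killed at $x$ with probability $\rS_A(x)$ has transition kernel and Green function
$$
\Theta_A(x,y)=(1-\rS_A(x))\Theta(x,y),\qquad G_A=\sum_{k\geq0}\Theta_A^k.
$$
For a path $\gamma=(\gamma(0),\dots,\gamma(k))$, put
$$
\SRW(\gamma)=\prod_{i<k}\Theta(\gamma(i),\gamma(i+1)),\qquad
\BRW(\gamma)=\SRW(\gamma)\prod_{i<k}\big(1-\rS_A(\gamma(i))\big).
$$
Both weights are multiplicative under concatenation. Their sums over all paths from $x$ to $y$ are $g(x,y)$ and $G_A(x,y)$ respectively.

\begin{lemma}\label{basic}
We have $\rS_A\asymp\pS_A$ and
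\begin{equation}\label{step}
\pS_A=\one_A+\Theta_A\pS_A,\qquad\qS_A=\rS_A+\Theta_A\qS_A.
\end{equation}
The function $\varphi_A=\qS_A-\Theta\qS_A$ satisfies $0\leq\varphi_A\leq\rS_A$, and
\begin{equation}\label{potential}
\pS_A=G_A\one_A,\qquad\qS_A=g\varphi_A.
\end{equation}
\end{lemma}
\begin{proof}
On $A$ we have $\pS_A=\rS_A=1$. Let $x\notin A$ and $t=\Theta\pS_A(x)$. The family of each child of the initial particle visits $A$ with probability $t$, so
$$
\pS_A(x)=\sum_j\mu(j)\big(1-(1-t)^j\big),\qquad
\rS_A(x)=\sum_j\widetilde\mu(j)\big(1-(1-t)^j\big).
$$
Both sums are of order $t$, because $t\leq1-(1-t)^j\leq jt$ for $j\geq1$, and $\mu,\widetilde\mu$ have finite positive means. Since $1-(1-t)^j=t\sum_{i<j}(1-t)^i$, we also have
$$
\pS_A(x)=t\sum_i\widetilde\mu(i)(1-t)^i=t\,(1-\rS_A(x)).
$$
This proves the first identity in \eqref{step}. The second follows by conditioning on the first bush and the first step of the backbone. It gives $\varphi_A=\rS_A(1-\Theta\qS_A)\in[0,\rS_A]$.

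Finally,
$$
\pS_A=\sum_{k<n}\Theta_A^k\one_A+\Theta_A^n\pS_A,\qquad
\qS_A=\sum_{k<n}\Theta^k\varphi_A+\Theta^n\qS_A.
$$
The first moment bounds $\pS_A\leq g\one_A$ and $\qS_A\preceq gg\one_A$ give $\Theta_A^n\pS_A\leq\sum_{k\geq n}\Theta^k\one_A$ and $\Theta^n\qS_A\preceq\sum_{k\geq n}\Theta^kg\one_A$. These are tails of convergent series, and \eqref{potential} follows.
\end{proof}

\section{Visiting probability by a finite snake.}
In this section and the next, $R\geq\ell$ and $A$ is a nonempty subset of $\Ball(R)$. We prove the following form of \cite[Theorem 1.3]{Z1}.

\begin{theorem}\label{finite}
There is a constant $L$ such that, for $|x|\geq LR$,
$$
\pS_A(x)\asymp\frac{\BCap(A)}{|x|^{d-2}}.
$$
\end{theorem}

We need two lemmas, which show that the killing is weak far from $A$.

\begin{lemma}\label{KO}
For $x\notin A$, we have $\pS_A(x)\preceq\rho(x,A)^{-2}$.
\end{lemma}
\begin{proof}
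Let $D=\rho(x,A)$ and $\eta(y)=(D^2-|y-x|^2)_+$, a $2D$-Lipschitz function on $\R^d$. Let $M$ be the maximum of $\eta^2\pS_A$ on $\Z^d$, attained at $z$. Since $D^4\pS_A(x)\leq M$, it suffices to show $M\preceq D^2$. This is clear if $\eta(z)\leq4\ell D$.

Otherwise $z\notin A$, and $\eta\geq\eta(z)/2$ within distance $\ell$ of $z$. In that region the second derivatives of $\eta^{-2}$ are bounded by $CD^2\eta(z)^{-4}$, and $\pS_A\leq M\eta^{-2}$ at lattice points, with equality at $z$. As $\theta$ is centered, Taylor's formula gives
$$
\Theta\pS_A(z)-\pS_A(z)\leq M\big(\Theta\eta^{-2}(z)-\eta^{-2}(z)\big)\preceq MD^2\eta(z)^{-4}.
$$
By Lemma \ref{basic}, the left side equals $\rS_A(z)\Theta\pS_A(z)\succeq\pS_A(z)^2=M^2\eta(z)^{-4}$. Hence $M\preceq D^2$.
\end{proof}

\begin{lemma}\label{green-A}
There is a constant $\lambda\geq4$ such that $G_A(x,y)\geq g(x,y)/2$ whenever $|x|,|y|\geq\lambda R$.
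\end{lemma}
\begin{proof}
Let $B=\Ball(3R)$ and $z\notin B$. By the strong Markov property,
\begin{equation}\label{hit}
P(S_z\text{ visits }B)\leq\frac{g(z,0)}{\min_{w\in B}g(w,0)}\preceq R^{d-2}|z|^{2-d}.
\end{equation}
A walk from $z$ enters $B$ at distance at least $2R-\ell\geq R$ from $A$, where $\pS_A\preceq R^{-2}$ by Lemma \ref{KO}. Cutting the paths in $\pS_A=G_A\one_A$ at their first visit to $B$, we obtain
\begin{equation}\label{weak}
\rS_A(z)\asymp\pS_A(z)\preceq R^{d-4}|z|^{2-d},\qquad z\notin B.
\end{equation}

Now let $|x|,|y|\geq\lambda R$ with $\lambda\geq4$. By \eqref{hit} and \eqref{green}, the paths from $x$ to $y$ which meet $B$ have total $\SRW$-weight at most $CR^{d-2}g(x,0)g(0,y)$. For the other paths we use $\SRW(\gamma)-\BRW(\gamma)\leq\SRW(\gamma)\sum_i\rS_A(\gamma(i))$. Thus
$$
g(x,y)-G_A(x,y)\preceq R^{d-2}g(x,0)g(0,y)+\sum_{z\notin B}g(x,z)\rS_A(z)g(z,y).
$$
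Divide by $g(x,y)$ and apply \eqref{3G}, \eqref{weak} and then \eqref{conv}:
$$
1-\frac{G_A(x,y)}{g(x,y)}\preceq\lambda^{2-d}+R^{d-4}\sum_{z\notin B}\big(g(x,z)+g(z,y)\big)|z|^{2-d}\preceq\lambda^{4-d}.
$$
It remains to take $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $U=\Ball(\lambda R)$ and $L=4\lambda$. For $y\notin U$, let $\pi(y)$ be the total $\BRW$-weight of the paths from $y$ to $A$ which lie in $U$ from their first step on. Then $\pi(y)=0$ unless $|y|\leq\lambda R+\ell\leq LR/2$. For $|x|\geq LR$, cut each path from $x$ to $A$ at its last vertex outside $U$. By \eqref{potential} and Lemma \ref{green-A},
$$
\pS_A(x)=\sum_{y\notin U}G_A(x,y)\pi(y)\asymp|x|^{2-d}\sum_{y\notin U}\pi(y).
$$
The last sum does not depend on $x$. Letting $x\to\infty$ and using \eqref{def}, we see that it is of order $\BCap(A)$.
\end{proof}

\begin{remark}\label{escape}
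The existence of the limit \eqref{def} is not essential. In \cite{Z1} the capacity is defined as $\sum_{a\in A}\Es_A(a)$, where $\Es_A(y)=\E\prod_{k\geq1}(1-\rS_A(S^-_y(k)))$ and $S_y^-$ is the random walk from $y$ with reversed jumps. Stopping this walk when it leaves $U$ gives $\sum_{a\in A}\Es_A(a)=\sum_{y\notin U}\pi(y)\Es_A(y)$. For $y\notin U$, the estimates in the proof of Lemma \ref{green-A} give
$$
1-\Es_A(y)\leq P(S_y^-\text{ visits }B)+\sum_{z\notin B}g(z,y)\rS_A(z)\preceq\lambda^{4-d}.
$$
So, with $\lambda$ large, Theorem \ref{finite} follows directly for this definition as well. It then implies monotonicity and subadditivity up to constants, which is enough for Section 5.
\end{remark}

\section{Visiting probability by an infinite snake.}
The next statement is the upper bound of \cite[Theorem 6.1]{Z2}, in the range that we need. The lower bound will not be used.

\begin{theorem}\label{infinite}
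For $|x|\geq LR$,
$$
\qS_A(x)\preceq\frac{\BCap(A)}{|x|^{d-4}}.
$$
\end{theorem}
\begin{proof}
By Lemma \ref{basic}, $\rS_A\leq C\pS_A$ and $\Theta_A\pS_A\leq\pS_A$. Iterating the second identity in \eqref{step}, we get for every $n\geq1$
$$
\qS_A=\sum_{k<n}\Theta_A^k\rS_A+\Theta_A^n\qS_A\leq Cn\,\pS_A+\Theta^n\qS_A.
$$
With $g_n=\sum_{k<n}\Theta^k$, this reads
\begin{equation}\label{key}
g_n\varphi_A=\qS_A-\Theta^n\qS_A\leq Cn\,\pS_A.
\end{equation}
By \eqref{conv} and \eqref{green},
$$
g(x,y)-g_n(x,y)\leq\frac1n\sum_{k\geq0}(k+1)\Theta^k(x,y)\preceq\frac{\langle x-y\rangle^2}{n}\,g(x,y).
$$
We can therefore choose $n\asymp|x|^2$ such that $g(x,y)\leq2g_n(x,y)$ for all $|y|\leq|x|$. Since $\qS_A=g\varphi_A$ and $0\leq\varphi_A\leq\rS_A$, it follows from \eqref{key} that
$$
\qS_A(x)\leq2g_n\varphi_A(x)+\sum_{|y|>|x|}g(x,y)\rS_A(y)
\preceq|x|^2\pS_A(x)+\sum_{|y|>|x|}g(x,y)\pS_A(y).
$$
By Theorem \ref{finite} and \eqref{conv}, both terms are at most $C\,\BCap(A)|x|^{4-d}$.
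\end{proof}

\section{Proof of Wiener's Test.}
Write $w_n=2^{-n(d-4)}\BCap(K_n)$ and $R_n=2^{n-1}/L$, and fix $n_0\geq1$ with $R_{n_0}\geq\ell$. For $n\geq n_0$, cut $K_n$ into at most $N$ nonempty pieces of diameter at most $R_n$, where $N$ is a constant. If $A$ is a piece, $a\in A$ and $|x|\leq2^{n-1}$, then
$$
A-a\subseteq\Ball(R_n),\qquad LR_n\leq|x-a|\leq2^{n+2}.
$$
So Theorems \ref{finite} and \ref{infinite} apply to $A$ and $x$ after a translation. Every piece has capacity at most $\BCap(K_n)$, and summing over the pieces gives
\begin{equation}\label{upper}
\qS_{K_n}(0)\preceq w_n.
\end{equation}
If $K_n\neq\emptyset$, some piece $A$ has capacity at least $\BCap(K_n)/N$. Since $\rS_K\geq\rS_A\asymp\pS_A$, there is a constant $c>0$ such that, for all $n\geq n_0$,
\begin{equation}\label{lower}
\rS_K(x)\geq c\,4^{-n}w_n\qquad\text{when }|x|\leq2^{n-1}.
\end{equation}

Suppose that $\sum_nw_n<\infty$. By \eqref{upper} and the Borel--Cantelli Lemma, $\Snake_0^\infty$ almost surely visits only finitely many of the sets $K_n$, hence only finitely many points of $K$. By \eqref{mean}, almost surely every point is visited finitely many times. Thus $K$ is branching transient.

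Suppose that $\sum_nw_n=\infty$. Given the backbone, the bushes are independent, and bush $k$ visits $K$ with probability $\rS_K(S_0(k))$. By the second Borel--Cantelli Lemma, it suffices to show that
$$
Z=\sum_{k\geq0}\rS_K(S_0(k))=\infty\qquad\text{almost surely}.
$$
If this fails, then $\delta=P(Z\leq t)>0$ for some finite $t$. Choose $m\geq n_0$ with $16\ell^24^{-m}\leq\delta/2$. For $n\geq m$ and $4^{n-m}\leq k<4^{n-m+1}$, Chebyshev's inequality gives
$$
P(|S_0(k)|>2^{n-1})\leq\frac{\ell^2k}{4^{n-1}}\leq\frac\delta2.
$$
By \eqref{lower}, each of these $3\cdot4^{n-m}$ values of $k$ satisfies
$$
\E\big(\rS_K(S_0(k));\,Z\leq t\big)\geq\frac{c\delta}{2}\,4^{-n}w_n.
$$
Summing over $k$ and $n$, we obtain
$$
t\geq\E(Z;\,Z\leq t)\geq\frac{3c\delta}{2}\,4^{-m}\sum_{n\geq m}w_n=\infty,
$$
a contradiction. Thus $K$ is branching recurrent, and Theorem \ref{MT} is proved. \qed

\begin{remark}
The branching random walk conditioned on survival is the union of a left and a right half, which share the backbone. Each half has the law of an infinite snake. Both alternatives in Theorem \ref{MT} are almost sure statements, so the same test holds for this process.
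\end{remark}

\end{document}
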